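\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\dB}{\dot B}
\newcommand{\dD}{\dot\Delta}
\newcommand{\wL}{\widetilde L}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} #2\par\smallskip}

\begin{document}

\title[2-D inhomogeneous Navier-Stokes equations in critical spaces]
{A short proof of global existence and uniqueness for the 2-D inhomogeneous
incompressible Navier-Stokes equations in critical spaces}
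\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abidi, Gui and Zhang on the 2-D
inhomogeneous Navier-Stokes equations with initial velocity in
$L^2\cap\dB^{-1+2/p}_{p,1}$ and initial density bounded, bounded away from zero,
and such that $\rho_0^{-1}-1\in\dB^{2/\lambda}_{\lambda,2}$. The critical
regularity is deduced from time-weighted energy estimates by means of one
elementary commutator inequality, without paraproducts, smallness or bootstrap.
The resulting bounds are global in time, and no relation between
$p\in[2,\infty[$ and $\lambda\in]1,\infty[$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for a viscous incompressible fluid of
variable density in the plane:
\begin{equation}\label{INS}
\begin{cases}
\pa_t\rho+\dive(\rho u)=0,\qquad (t,x)\in\R_+\times\R^2,\\
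\rho(\pa_tu+u\cdot\na u)-\Delta u+\na\Pi=0,\\
\dive u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ the velocity and $\Pi$ the pressure. Weak
solutions are always understood with the momentum equation in conservative form.

Smooth solutions satisfy the energy identity
\begin{equation}\label{energy}
\frac12\int_{\R^2}\rho|u|^2(t)\,dx+\int_0^t\|\na u\|_{L^2}^2\,d\tau
=\frac12\int_{\R^2}\rho_0|u_0|^2\,dx.
\end{equation}
By a \emph{finite energy solution} we mean a weak solution with $\rho$ between
two positive constants, $u\in L^\infty(\R_+;L^2)$ and $\na u\in L^2(\R_+;L^2)$,
which satisfies \eqref{energy} with $\le$ for almost every $t$. Such solutions
go back to Kazhikhov \cite{K} and Lions \cite{L}. Time-weighted estimates in the
style of Hoff \cite{H} were used by Paicu, Zhang and Zhang \cite{PZZ} to prove
uniqueness for $u_0\in H^s$, $s>0$, and they also hold for $u_0\in L^2$
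\cite{D25,HSWZ}. Uniqueness for $L^2$ data was proved by Hao, Shao, Wei and
Zhang \cite{HSWZ}, and in the whole finite energy class by \v Skondri\'c \cite{S}.

Away from vacuum, set $a=\rho^{-1}-1$ and $\dot u=\pa_tu+u\cdot\na u$. The first
two equations of \eqref{INS} become
\begin{equation}\label{INSa}
\pa_ta+u\cdot\na a=0,\qquad \dot u=(1+a)F\quad\text{with}\quad F=\Delta u-\na\Pi.
\end{equation}
A space of data is called critical if its norm is invariant under the scaling
$(a_0,u_0)\mapsto(a_0(\ell\cdot),\ell u_0(\ell\cdot))$ of this system. The study
of \eqref{INS} in critical Besov spaces began with Danchin \cite{D03}. In two
dimensions, Abidi and Gui \cite{AG} treated large data with $u_0\in\dB^0_{2,1}$,
and Danchin and Wang \cite{DW} treated bounded densities close to a constant.
Abidi, Gui and Zhang \cite{AGZ} then allowed large data with
$u_0\in L^2\cap\dB^{-1+2/p}_{p,1}$, $p\ge2$, and
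$a_0\in\dB^{2/\lambda}_{\lambda,2}\cap L^\infty$. Later, Danchin \cite{D25}
proved $\na u\in L^1(\R_+;L^\infty)$ for bounded densities when $u_0$ lies in a
$\rho_0$-dependent variant of $\dB^0_{2,1}$, and \v Skondri\'c and Violini
\cite{SV} obtained this bound for density patches with $u_0\in\dB^0_{2,1}$. For
$p>2$ we know of no proof of the Besov estimates of \cite{AGZ} other than the
original one.

Our purpose is to give a short proof of the main theorem of \cite{AGZ}, in the
following stronger form.

\begin{thm}\label{main}
Let $p\in[2,\infty[$ and $\lambda\in]1,\infty[$. Let
$u_0\in L^2\cap\dB^{-1+\frac2p}_{p,1}$ be divergence free, and suppose that
$a_0=\rho_0^{-1}-1\in\dB^{\frac2\lambda}_{\lambda,2}$ and
\begin{equation}\label{bounds}
0<M_1\le\rho_0\le M_2<\infty.
\end{equation}
Then \eqref{INS} has a global solution such that $M_1\le\rho\le M_2$ and
\begin{equation}\label{class}
\begin{split}
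&a\in\cC_b(\R_+;\dB^{\frac2\lambda}_{\lambda,2})\cap\cC_w(\R_+;L^\infty),\\
&u\in\cC_b(\R_+;L^2\cap\dB^{-1+\frac2p}_{p,1})\cap\wL^1(\R_+;\dot H^2)
 \cap L^1(\R_+;\dB^{1+\frac2p}_{p,1}),\\
&\na\Pi\in L^1(\R_+;L^2\cap\dB^{-1+\frac2p}_{p,1}),\qquad
 \pa_tu\in\wL^1(\R_+;L^2)\cap L^1(\R_+;\dB^{-1+\frac2p}_{p,1}).
\end{split}
\end{equation}
It is the only finite energy solution. It is also the only solution that
satisfies $M_1\le\rho\le M_2$ and \eqref{class} locally in time.

If moreover $a_0\in\dB^{\frac2q}_{q,r}$ with $q\in]1,\infty[$ and
$r\in[1,\infty]$, then $a\in\cC_b(\R_+;\dB^{\frac2q}_{q,r})$ when $r<\infty$,
and $a\in\cC_w(\R_+;\dB^{\frac2q}_{q,\infty})$ when $r=\infty$.
\end{thm}

\begin{rmk}\label{rmk-compare}
Theorem 1.1 of \cite{AGZ} assumes $\frac12<\frac1p+\frac1\lambda\le1$, which
forces $\lambda>1$, and its bounds are local in time. For $p>2$ it gives
uniqueness when $a_0\in\dB^1_{2,1}\cap\dB^{2-2/p}_{p/(p-1),\infty}$, and it
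propagates these two spaces. They are the cases $(q,r)=(2,1)$ and
$(\frac p{p-1},\infty)$ above. The extra assumption is already known to be
unnecessary for uniqueness \cite{CDSV,HSWZ,S}.

In \cite{AGZ}, $a$ is said to be continuous in time with values in $L^\infty$
and in $\dB^{2-2/p}_{p/(p-1),\infty}$. These two assertions have to be read in
the weak-$*$ sense, as we state them: Remark \ref{rmk-counter} shows that both
can fail in the norm topology.
\end{rmk}

\begin{rmk}\label{rmk-idea}
The proof in \cite{AGZ} uses four paradifferential commutator lemmas and a
pressure lemma, splits the density into a smooth and a small part, closes a
bootstrap on a short time interval, and continues the solution by the $H^1$
theory. It then has separate uniqueness proofs for $p=2$ and $p>2$.

We keep the frequency-localized momentum equation of \cite{AGZ}, but apply it to
a solution that is already global. At time $t$ the force $F$ is concentrated at
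frequencies near $t^{-1/2}$, and by the energy estimates its rescaled size
belongs to $L^2(dt/t)$. The rescaled oscillation of the density at scale
$\sqrt t$ also belongs to $L^2(dt/t)$. The commutator is controlled by the
product of the two, and so it is integrable in time. The circle between the
regularity of $a$ and the Lipschitz bound for $u$ is broken by Lemma
\ref{lem-density}: with no Lipschitz bound up to $t=0$, the oscillation of the
density at scale $r$ still grows at most like $(1+t/r^2)^\eps$.

This way of closing the estimates (Lemma \ref{lem-density} and Proposition
\ref{prop-key}) is what we contribute. Lemma \ref{lem-comm} is a
frequency-by-frequency version of \cite[Lemma 2.4]{AGZ}. The distortion bound
behind Lemma \ref{lem-density} comes from \cite{HSWZ}, and it was combined with
a displacement bound, for another purpose, by Violini \cite{V}. Proposition
\ref{prop-energy} is known \cite{D25,HSWZ}. The uniqueness proof is the relative
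energy argument of Crin-Barat, \v Skondri\'c and Violini \cite{CSV}, closed by
a Hardy-type inequality as in \cite{HSWZ}. We prove all of these here. Apart from
textbook inequalities, we quote only the global existence of smooth solutions
and the DiPerna-Lions theorem on linear transport.
\end{rmk}

Section \ref{sec-prel} contains the tools, Section \ref{sec-est} the
\emph{a priori} estimates, and Section \ref{sec-proof} the proof of Theorem
\ref{main}.

\medskip\noindent{\bf Notations.} We set $\R_+=[0,\infty[$ and $[A,B]=AB-BA$.
Repeated indices $i$ are summed. $\PP$ is the Leray projector and
$\QQ={\rm Id}-\PP$. The symbols $\cC_b$ and $\cC_w$ denote bounded functions of
time that are continuous in the norm and in the weak-$*$ topology respectively.
We write $L^r(X)$ for $L^r(\R_+;X)$ and $L^r_T(X)$ for $L^r(0,T;X)$. The
constant in $A\lesssim B$ may depend on the exponents and, from Section
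\ref{sec-est} on, on $M_1$, $M_2$ and the norms of the data. It never depends on
time or on the dyadic indices.

\section{Preliminaries}\label{sec-prel}

\subsection{Littlewood-Paley theory}
We follow \cite{BCD}. Let $\dD_j=\varphi(2^{-j}D)$, $j\in\Z$, be the homogeneous
dyadic blocks, with $\varphi$ supported in $\{\frac34\le|\xi|\le\frac83\}$, and
let $\dot S_j$ be the corresponding low frequency cut-offs. The space
$\dB^s_{q,r}$ consists of the tempered distributions $f$ such that
$\dot S_jf\to0$ uniformly as $j\to-\infty$ and
$(2^{js}\|\dD_jf\|_{L^q})_j\in\ell^r$. The space $\wL^\kappa(\dB^s_{q,r})$ is
defined by $(2^{js}\|\dD_jf\|_{L^\kappa(L^q)})_j\in\ell^r$, and we identify
$\dot H^s$ with $\dB^s_{2,2}$. Bernstein's inequalities state that, for
$1\le q\le\tilde q\le\infty$,
\[
\|\na^l\dD_jf\|_{L^{\tilde q}}\lesssim2^{j(l+\frac2q-\frac2{\tilde q})}\|\dD_jf\|_{L^q},
\qquad 2^j\|\dD_jf\|_{L^q}\lesssim\|\na\dD_jf\|_{L^q}.
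\]
In particular $\dB^{2/q}_{q,r}\hookrightarrow\dB^{2/\tilde q}_{\tilde q,r}$. We
also need an inequality from \cite{D01,P}: for a scalar function
$v=\dD_jf\in L^q$ with $2\le q<\infty$,
\begin{equation}\label{DP}
4^j\int|v|^q\,dx\lesssim\int|v|^{q-2}|\na v|^2\,dx.
\end{equation}
Indeed, $v=\dive V$ with $V=\na\Delta^{-1}v$ and
$\|V\|_{L^q}\lesssim2^{-j}\|v\|_{L^q}$, so that
\[
\int|v|^q=-(q-1)\int|v|^{q-2}\na v\cdot V
\lesssim2^{-j}\|v\|_{L^q}^{q/2}\Bigl(\int|v|^{q-2}|\na v|^2\Bigr)^{1/2}.
\]

\subsection{Commutator estimates}
We measure oscillations by the modulus of continuity
\[
\omega_q(b;r)=\sup_{|h|\le r}\|b(\cdot+h)-b\|_{L^q},
\]
which satisfies $\omega_q(b;Nr)\le(1+N)\omega_q(b;r)$ for all $N>0$. In this
subsection $T_j$ stands for $\dD_j$, $\dD_j\PP$ or $\dD_j\QQ$.

\begin{lem}\label{lem-mod}
Let $1\le q<\infty$.
\begin{enumerate}
\item $\|\dD_jb\|_{L^q}\lesssim\omega_q(b;2^{-j})$, and
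$\|[T_j,b]f\|_{L^{q_0}}\lesssim\omega_q(b;2^{-j})\|f\|_{L^{q_1}}$ if
$\frac1{q_0}=\frac1q+\frac1{q_1}\le1$.
\item If $b=\sum_k\dD_kb$, then
$\omega_q(b;2^{-j})\lesssim\sum_k\min(1,2^{k-j})\|\dD_kb\|_{L^q}$.
\item For any $\bar b$ we have
$\omega_q(b;r)\le2\|b-\bar b\|_{L^q}+r\|\na\bar b\|_{L^q}$. If $\bar b$ is the
mollification of $b$ at scale $r$, the right-hand side is
$\lesssim\omega_q(b;r)$.
\item If $Y$ is a measure-preserving homeomorphism with Lipschitz constant at
most $L\ge1$, then $\omega_q(b\circ Y;r)\lesssim L\,\omega_q(b;r)$.
\end{enumerate}
\end{lem}

\begin{proof}
For some Schwartz kernel $K$ with integral zero,
\[
[T_j,b]f(x)=\int4^jK(2^jh)\bigl(b(x-h)-b(x)\bigr)f(x-h)\,dh.
\]
The inequalities of Minkowski and H\"older give the second part of (1), and
$f=1$ gives the first. Item (2) and the first part of (3) follow from
$\omega_q(f;r)\le\min(2\|f\|_{L^q},r\|\na f\|_{L^q})$. For the second part of
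(3), both $\bar b-b$ and $r\na\bar b$ are integrals of $b(\cdot-h)-b$ over
$|h|\le r$ against kernels bounded in $L^1$. For (4), apply (3) to $b\circ Y$
and $\bar b\circ Y$.
\end{proof}

Fix $\mu\in]2,\infty[$ and put
\[
\beta_k(b)=2^{\frac{2k}\mu}\sum_{j\ge k}\omega_\mu(b;2^{-j}).
\]
Since $0<\frac2\mu<1$, Lemma \ref{lem-mod}\,(2) and Young's inequality for
sequences give
\begin{equation}\label{l2}
\|(\beta_k(b))_k\|_{\ell^2}
\lesssim\bigl\|\bigl(2^{\frac{2j}\mu}\omega_\mu(b;2^{-j})\bigr)_j\bigr\|_{\ell^2}
\lesssim\|b\|_{\dB^{2/\mu}_{\mu,2}}.
\end{equation}

\begin{lem}\label{lem-comm}
Let $2\le q<\mu$, $b\in L^\infty$ and $f\in L^2$. Then
\begin{equation}\label{comm}
\sum_j2^{j(\frac2q-1)}\|[T_j,b]f\|_{L^q}\lesssim\sum_k\beta_k(b)\|\dD_kf\|_{L^2}.
\end{equation}
In particular, for every vector field $u\in H^2$,
\begin{equation}\label{comm-u}
\sum_j2^{j(\frac2q-1)}\|[T_j,u^i]\pa_iu\|_{L^q}\lesssim\|\na u\|_{L^2}^2.
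\end{equation}
\end{lem}

\begin{proof}
Write $f=\sum_kf_k$ with $f_k=\dD_kf$. If $j\ge k-3$, use Lemma
\ref{lem-mod}\,(1) and Bernstein's inequality from $L^2$ to $L^{q_1}$, where
$\frac1{q_1}=\frac1q-\frac1\mu$. As $q\ge2$,
\[
2^{j(\frac2q-1)}\|[T_j,b]f_k\|_{L^q}
\lesssim2^{(j-k)(\frac2q-1)}2^{\frac{2k}\mu}\omega_\mu(b;2^{-j})\|f_k\|_{L^2}
\lesssim2^{\frac{2k}\mu}\omega_\mu(b;2^{-j})\|f_k\|_{L^2}.
\]
If $j\le k-4$, then $T_jf_k=0$, and the Fourier supports show that
$[T_j,b]f_k=T_j(\tilde bf_k)$ with $\tilde b=\sum_{|l-k|\le2}\dD_lb$.
Bernstein's inequality from $L^{q_0}$ to $L^q$, where
$\frac1{q_0}=\frac12+\frac1\mu$, gives
\[
2^{j(\frac2q-1)}\|[T_j,b]f_k\|_{L^q}
\lesssim2^{\frac{2j}\mu}\|\tilde b\|_{L^\mu}\|f_k\|_{L^2}
\lesssim2^{\frac{2j}\mu}\omega_\mu(b;2^{-k})\|f_k\|_{L^2}.
\]
In both ranges the sum over $j$ is $\lesssim\beta_k(b)\|f_k\|_{L^2}$, which
proves \eqref{comm}. The Cauchy-Schwarz inequality, \eqref{l2} and
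$\dot H^1\hookrightarrow\dB^{2/\mu}_{\mu,2}$ then give \eqref{comm-u}.
\end{proof}

\subsection{The linear transport equation}\label{sec-transport}
We use the following facts from \cite[Section II]{DL}. Let $u\in L^1_T(L^\infty)$
be divergence free with $\na u\in L^1_T(L^2)$, and let $f\in L^1_T(L^\infty)$ and
$b_0\in L^\infty$. Then $\pa_tb+u\cdot\na b=f$, $b(0)=b_0$, has a unique bounded
solution. It is weak-$*$ continuous in time, and
\begin{equation}\label{transport}
\|b(t)\|_{L^q}\le\|b_0\|_{L^q}+\int_0^t\|f\|_{L^q}\,d\tau,\qquad1\le q\le\infty.
\end{equation}
If $f=0$, every $C^1$ function of $b$ is again a solution.

Suppose also that $\na u\in L^1(s,t;L^\infty)$, and let $X(s,t,x)$ be the
position at time $s$ of the particle which is at $x$ at time $t$. Then
$X(s,t,\cdot)$ and its inverse $X(t,s,\cdot)$ preserve measure and have
Lipschitz constants at most $\exp\int_s^t\|\na u\|_{L^\infty}d\tau$. If $f=0$,
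then $b(t)=b(s)\circ X(s,t,\cdot)$.

\section{\emph{A priori} estimates}\label{sec-est}

Note that $F=\rho\dot u$, $\PP F=\Delta u$ and $\QQ F=-\na\Pi$. Hence
$\|\na^2u\|_{L^q}\lesssim\|\dot u\|_{L^q}$ for $1<q<\infty$. We start with the
estimates that require no regularity of the data.

\begin{prop}\label{prop-energy}
Let $\rho_0$ satisfy \eqref{bounds} and let $u_0\in L^2$ be divergence free.
Then \eqref{INS} has a finite energy solution with $M_1\le\rho\le M_2$ and
$u\in\cC_b(\R_+;L^2)$, which satisfies \eqref{INSa} for $t>0$ and
\begin{equation}\label{weighted}
\sup_{t>0}\bigl(t\|\dot u\|_{L^2}+t\|\pa_tu\|_{L^2}+\sqrt t\,\|u\|_{L^\infty}\bigr)
+\int_0^\infty g(t)^2\,\frac{dt}t\lesssim1,
\end{equation}
where $g(t)=t^{1/2}\|\na u\|_{L^2}+t\|\dot u\|_{L^2}+t^{3/2}\|\na\dot u\|_{L^2}$.
The constant depends only on $M_1$, $M_2$ and $\|u_0\|_{L^2}$.
\end{prop}

\begin{proof}
Suppose first that $\rho_0-1$ and $u_0$ belong to every $H^m$. By \cite{D04}
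there is then a global solution with $\rho-1$, $u$ and $\na\Pi$ smooth in time
with values in every $H^m$. It satisfies $M_1\le\rho\le M_2$ and \eqref{energy}.
Put $y=\|\dot u\|_{L^2}$. Since
$\|u\|_{L^\infty}^2+\|\na u\|_{L^2}^2\lesssim\|u\|_{L^2}\|\Delta u\|_{L^2}$ and
$\|f\|_{L^4}^2\lesssim\|f\|_{L^2}\|\na f\|_{L^2}$, we have
\[
\|u\|_{L^\infty}+\|\na u\|_{L^2}\lesssim y^{1/2},\quad
\|u\cdot\na u\|_{L^2}\lesssim y^{1/2}\|\na u\|_{L^2},\quad
\|\na(u\cdot\na u)\|_{L^2}\lesssim y^{3/2}.
\]
Therefore
\begin{equation}\label{y}
\|\pa_tu\|_{L^2}\lesssim y\lesssim\|\pa_tu\|_{L^2}+\|\na u\|_{L^2}^2,\qquad
\|\na\dot u\|_{L^2}\lesssim\|\na\pa_tu\|_{L^2}+y^{3/2}.
\end{equation}
Testing the momentum equation with $\pa_tu=\dot u-u\cdot\na u$ gives
\[
\frac12\frac d{dt}\|\na u\|_{L^2}^2+\int\rho|\dot u|^2
=\int\rho\dot u\cdot(u\cdot\na u)\lesssim y^{3/2}\|\na u\|_{L^2},
\]
and so
\begin{equation}\label{H1}
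\frac d{dt}\|\na u\|_{L^2}^2+M_1y^2\lesssim\|\na u\|_{L^2}^4.
\end{equation}
We multiply by $t$ and use \eqref{energy} and Gronwall's lemma to get
$t\|\na u\|_{L^2}^2+\int_0^\infty ty^2dt\lesssim1$.

Next we differentiate the momentum equation in time, test with $\pa_tu$ and use
$\pa_t\rho=-\dive(\rho u)$:
\begin{align*}
\frac12\frac d{dt}\int\rho|\pa_tu|^2+\|\na\pa_tu\|_{L^2}^2
&=-\int\rho u\cdot\na(\dot u\cdot\pa_tu)-\int\rho(\pa_tu\cdot\na u)\cdot\pa_tu\\
&\lesssim y^{3/2}\bigl(\|\na\pa_tu\|_{L^2}+y^{3/2}\bigr).
\end{align*}
Let $Z=t^2\int\rho|\pa_tu|^2$. By \eqref{y}, $ty\lesssim1+Z$, and hence
\[
Z'+t^2\|\na\pa_tu\|_{L^2}^2\lesssim ty^2+t^2y^3\lesssim ty^2(1+Z).
\]
Gronwall's lemma bounds $Z$, $ty$ and
$\int_0^\infty t^2(\|\na\pa_tu\|_{L^2}^2+y^3)\,dt$. With \eqref{y}, this proves
\eqref{weighted}.

For general data, mollify $u_0$ and $(\rho_0-1)\mathbf 1_{|x|\le n}$ at scale
$1/n$. The smooth solutions $(\rho^n,u^n)$ satisfy \eqref{weighted} uniformly,
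and $\min(M_1,1)\le\rho^n\le\max(M_2,1)$. Along a subsequence, $\rho^n$ converges
weak-$*$ and, by Rellich's theorem, $u^n$ converges in
$L^2_{loc}(\R_+\times\R^2)$. This suffices to pass to the limit in the
conservative equations. The bound \eqref{weighted} and the energy inequality
persist by lower semicontinuity. By \eqref{weighted}, the momentum equation
holds in the form $\rho\dot u=F$ for $t>0$, and Subsection \ref{sec-transport}
gives $M_1\le\rho\le M_2$ and the equation for $a$.

Finally, $u$ is locally Lipschitz from $]0,\infty[$ to $L^2$, so the energy
inequality holds for every $t>0$. As $t\to0$, the weak formulation shows that
$\int\rho u\cdot u_0$ and $\int\rho|u_0|^2$ both tend to $\int\rho_0|u_0|^2$.
Expanding the square, we find $\int\rho|u-u_0|^2\to0$.
\end{proof}

From now on the data are those of Theorem \ref{main}, and $(\rho,u,\na\Pi)$ is
the solution just constructed. The Gagliardo-Nirenberg inequalities give, for
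$2\le q<\infty$,
\begin{equation}\label{GN}
\|\dot u\|_{L^q}\lesssim t^{\frac1q-\frac32}g(t),\qquad
\|\na u\|_{L^\infty}\lesssim\|\na u\|_{L^2}^{\frac13}\|\na^2u\|_{L^4}^{\frac23}
\lesssim\frac{g(t)}t.
\end{equation}
We fix a finite $\mu>\max(p,\lambda)$, so that $a_0\in\dB^{2/\mu}_{\mu,2}$, and
we set $\eps=\frac1{3\mu}$.

\begin{lem}\label{lem-density}
There is a sequence with $\|(\alpha_k)\|_{\ell^2}\lesssim1$ such that
\[
\beta_k(a(t))\le(1+4^kt)^\eps\alpha_k\qquad\text{for all }k\in\Z,\ t\ge0.
\]
\end{lem}

\begin{proof}
We claim that, for all $r>0$,
\begin{equation}\label{loss}
\omega_\mu(a(t);r)\lesssim(1+t/r^2)^\eps\,\omega_\mu(a_0;r).
\end{equation}
Let $\bar a$ be the mollification of $a_0$ at scale $r$. Then
$(\pa_t+u\cdot\na)(a-\bar a)=-u\cdot\na\bar a$, and \eqref{transport} and
\eqref{weighted} yield
\[
\|a(t)-\bar a\|_{L^\mu}\lesssim\|a_0-\bar a\|_{L^\mu}+\sqrt t\,\|\na\bar a\|_{L^\mu}.
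\]
By Lemma \ref{lem-mod}\,(3), this proves \eqref{loss} for $t\le r^2$. For
$t>r^2$ we have $a(t)=a(r^2)\circ X(r^2,t,\cdot)$. By \eqref{GN} and the
Cauchy-Schwarz inequality,
\[
\int_{r^2}^t\|\na u\|_{L^\infty}d\tau\le C\sqrt{\log(t/r^2)}\le C'+\eps\log(t/r^2),
\]
so \eqref{loss} follows from Lemma \ref{lem-mod}\,(4). We can thus take
\[
\alpha_k=C\sum_{j\ge k}4^{(\eps-\frac1\mu)(j-k)}\,2^{\frac{2j}\mu}\omega_\mu(a_0;2^{-j}),
\]
which is in $\ell^2$ by \eqref{l2}, because $\eps<\frac1\mu$.
\end{proof}

The next estimate is the heart of the proof. We write $\beta_k$ for
$\beta_k(a(t))$.

\begin{prop}\label{prop-key}
We have
\[
\int_0^\infty\Bigl(\|\na\Pi\|_{L^2}+\sum_k\beta_k\|\dD_kF\|_{L^2}\Bigr)dt\lesssim1.
\]
\end{prop}

\begin{proof}
Set $\theta_k=4^kt$ and
\[
H(t)=\sum_{\theta_k<1}\beta_k\|\dD_k\Delta u\|_{L^2}
+\sum_{\theta_k\ge1}\beta_k\|\dD_kF\|_{L^2}.
\]
We first show that $H$ is integrable. For $\theta_k<1$,
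\[
\|\dD_k\Delta u\|_{L^2}\lesssim2^k\|\na u\|_{L^2}\le\theta_k^{1/2}g(t)/t.
\]
For $\theta_k\ge1$ we use the identity $(1+a)\dD_kF=\dD_k\dot u-[\dD_k,a]F$.
Lemma \ref{lem-density} gives
$\omega_\mu(a;2^{-k})\lesssim2^{-2k/\mu}\theta_k^\eps$. By Lemma
\ref{lem-mod}\,(1) and \eqref{GN} with $\frac1q=\frac12-\frac1\mu$,
\begin{align*}
\|\dD_kF\|_{L^2}
&\lesssim2^{-k}\|\na\dot u\|_{L^2}+\omega_\mu(a;2^{-k})\|\dot u\|_{L^q}\\
&\lesssim\bigl(\theta_k^{-1/2}+\theta_k^{\eps-1/\mu}\bigr)g(t)/t
\lesssim\theta_k^{-2\eps}g(t)/t.
\end{align*}
Using Lemma \ref{lem-density} again, we obtain
\[
H(t)\lesssim\frac{g(t)}t\sum_k\alpha_k\kappa_k(t),\qquad
\kappa_k(t)=\min(\theta_k,\theta_k^{-1})^\eps.
\]
Since $\sum_k\kappa_k(t)\lesssim1$ and $\int_0^\infty\kappa_k\,dt/t\lesssim1$, the
Cauchy-Schwarz inequality gives
\[
\int_0^\infty H\,dt\lesssim\|(\alpha_k)\|_{\ell^2}\|g\|_{L^2(dt/t)}\lesssim1.
\]

For the pressure, take the $L^2$ inner product of
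$\dot u=(1+a)(\Delta u-\na\Pi)$ with $\na\Pi$. This gives
\[
\|\na\Pi\|_{L^2}\lesssim\|\QQ(a\Delta u)\|_{L^2}+\|\QQ(u\cdot\na u)\|_{L^2}.
\]
Because $\QQ u=0$, the dyadic blocks of these two terms are
$[\dD_j\QQ,a]\Delta u$ and $[\dD_j\QQ,u^i]\pa_iu$. Lemma \ref{lem-comm} with
$q=2$ and the inequality $\|\dD_k\Delta u\|_{L^2}\le\|\dD_kF\|_{L^2}$ give
\[
\|\na\Pi\|_{L^2}\lesssim\sum_k\beta_k\|\dD_k\Delta u\|_{L^2}+\|\na u\|_{L^2}^2
\le H+\|\na u\|_{L^2}^2,
\]
which is integrable. Finally $\beta_k\lesssim\alpha_k$ for $\theta_k<1$, and so
\[
\sum_k\beta_k\|\dD_kF\|_{L^2}\le H+\sum_{\theta_k<1}\beta_k\|\dD_k\na\Pi\|_{L^2}
\lesssim H+\|\na\Pi\|_{L^2}.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec-proof}

We show that the solution of Proposition \ref{prop-energy} has the required
regularity, and then that it is unique.

\step{1}{Regularity of the velocity and of the pressure.}
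Apply $\dD_j\PP$ and $\dD_j\QQ$ to $\dot u=(1+a)F$ and multiply by $\rho$. For
$t>0$ we get
\begin{equation}\label{local}
\rho(\pa_t+u\cdot\na)\dD_ju-\Delta\dD_ju=\rho R_j,\qquad\dD_j\na\Pi=\rho R_j',
\end{equation}
where
\[
R_j=[\dD_j\PP,a]F-[\dD_j\PP,u^i]\pa_iu,\qquad
R_j'=[\dD_j\QQ,a]F-[\dD_j\QQ,u^i]\pa_iu.
\]
Let $q\in\{2,p\}$. Lemma \ref{lem-comm}, Proposition \ref{prop-key} and the
energy inequality give
\begin{equation}\label{R}
\sum_j2^{j(\frac2q-1)}\bigl(\|R_j\|_{L^1(L^q)}+\|R_j'\|_{L^1(L^q)}\bigr)\lesssim1.
\end{equation}
With Proposition \ref{prop-key}, this proves the claims on $\na\Pi$.

Let $v$ be a component of $\dD_ju$. As a function of time with values in
$W^{2,q}$, it is continuous on $\R_+$ and locally Lipschitz on $]0,\infty[$.
Multiply its equation by $|v|^{q-2}v$ and use the mass equation and \eqref{DP}.
We find that $z=\|\rho^{1/q}v\|_{L^q}$ satisfies
$z'+c4^jz\lesssim\|R_j\|_{L^q}$ for some $c>0$. Hence
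\begin{equation}\label{block}
\begin{split}
\|\dD_ju\|_{L^\infty(L^q)}&+2^j\|\dD_ju\|_{L^2(L^q)}+4^j\|\dD_ju\|_{L^1(L^q)}\\
&\lesssim A_{j,q}:=\|\dD_ju_0\|_{L^q}+\|R_j\|_{L^1(L^q)}.
\end{split}
\end{equation}
By \eqref{R}, $(A_{j,2})\in\ell^2$ and $(2^{j(\frac2p-1)}A_{j,p})\in\ell^1$. This
proves the claims on $u$; the continuity in $\dB^{-1+2/p}_{p,1}$ holds because
the dyadic series converges uniformly in time. By Bernstein's inequality we also
get
\begin{equation}\label{Lip}
\|u\|_{L^2(L^\infty)}+\|\na u\|_{L^1(L^\infty)}\lesssim1.
\end{equation}
Lastly, $\dD_j\pa_tu=\rho^{-1}\Delta\dD_ju-u\cdot\na\dD_ju+R_j$. So \eqref{block}
and \eqref{Lip} give $\|\dD_j\pa_tu\|_{L^1(L^q)}\lesssim A_{j,q}$, which proves
the claims on $\pa_tu$.

\step{2}{Regularity of the density.}
Let $a_0\in\dB^{2/q}_{q,r}$ with $1<q<\infty$; the case $(q,r)=(\lambda,2)$ is
included. By \eqref{Lip}, $a(t)=a_0\circ Y_t$ with $Y_t=X(0,t,\cdot)$, and all
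the maps $X(s,t,\cdot)$ are uniformly Lipschitz. As in Vishik \cite{Vi}, we
compose each dyadic block with the flow. Since $q>1$, we can choose
$m\in]2,\infty[$ with $m\ge q$ and $1+\frac2m>\frac2q$.

The matrix $\na X$ solves $\pa_s\na X=(\na u\circ X)\na X$, so Gronwall's lemma
gives
\[
|\na Y_t(x)-\na Y_t(x')|\lesssim\int_0^t|\na u(s,X(s,t,x))-\na u(s,X(s,t,x'))|\,ds.
\]
By \eqref{block} with exponent $2$ we have
$\|\dD_k\na u\|_{L^1(L^m)}\lesssim2^{-2k/m}$. Items (4) and (2) of Lemma
\ref{lem-mod} then yield
\[
\omega_m(\na Y_t;2^{-j})\lesssim\sum_k\min(1,2^{k-j})2^{-\frac{2k}m}
\lesssim2^{-\frac{2j}m}.
\]
Let $f=\dD_ka_0$, $j\ge k$ and $\frac1n=\frac1q-\frac1m$. By Lemma \ref{lem-mod},
the chain rule and Bernstein's inequalities,
\begin{align*}
2^j\|\dD_j(f\circ Y_t)\|_{L^q}&\lesssim\omega_q(\na(f\circ Y_t);2^{-j})\\
&\lesssim\omega_q(\na f;2^{-j})+\omega_m(\na Y_t;2^{-j})\|\na f\|_{L^n}\\
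&\lesssim2^k\bigl(2^{k-j}+2^{\frac2m(k-j)}\bigr)\|f\|_{L^q}.
\end{align*}
For $j<k$ we just use $\|f\circ Y_t\|_{L^q}=\|f\|_{L^q}$.

The series $\sum_k\dD_ka_0$ converges uniformly at low frequencies and in $L^q$
at high frequencies, so it can be composed with $Y_t$ term by term. In
particular $a(t)$ is a uniform limit of $L^q$ functions, whence
$\dot S_ja(t)\to0$ uniformly as $j\to-\infty$. Moreover,
\begin{equation}\label{comp}
\|\dD_j(a_0\circ Y_t)\|_{L^q}\lesssim
\sum_k\min\bigl(1,2^{(k-j)(1+\frac2m)}\bigr)\|\dD_ka_0\|_{L^q}.
\end{equation}
Since $0<\frac2q<1+\frac2m$, Young's inequality gives
$a\in\wL^\infty(\dB^{2/q}_{q,r})$. Each $(\dD_ka_0)\circ Y_t$ is continuous in
time with values in $L^q$, and hence so is each $\dD_ja$. This gives continuity
in norm if $r<\infty$, and weak-$*$ continuity if $r=\infty$. Weak-$*$
continuity in $L^\infty$ is contained in Subsection \ref{sec-transport}.

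\step{3}{Uniqueness among finite energy solutions.}
Let $(\bar\rho,\bar u)$ be a finite energy solution with the same data, and set
$w=\bar u-u$ and $\delta\rho=\bar\rho-\rho$. On a time interval $[s,t]$ with
$s>0$, \eqref{weighted} allows us to test the mass and momentum equations of
$(\bar\rho,\bar u)$ with $\frac12|u|^2$ and $u$ respectively. This gives
\[
\Bigl[\int\bar\rho\bigl(\tfrac12|u|^2-\bar u\cdot u\bigr)\Bigr]_s^t
=\int_s^t\!\!\int\bigl(\na\bar u:\na u-\bar\rho w\cdot(\dot u+w\cdot\na u)\bigr).
\]
As $s\to0$, the bracket at time $s$ tends to $-\frac12\int\rho_0|u_0|^2$, because
$u\in\cC_b(\R_+;L^2)$. We use $\int\rho\dot u\cdot w=-\int\na u:\na w$ and
$\na u:(\na\bar u+\na w)=|\na\bar u|^2-|\na w|^2$, and add the energy inequality
for $\bar u$. For almost every $t$ we obtain
\begin{equation}\label{relative}
\frac12\int\bar\rho|w|^2(t)+\int_0^t\|\na w\|_{L^2}^2
\lesssim\int_0^t\Bigl(\|\na u\|_{L^2}\|w\|_{L^4}^2
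+\Bigl|\int\delta\rho\,\dot u\cdot w\Bigr|\Bigr).
\end{equation}

Next, $\pa_t\delta\rho+\dive(u\,\delta\rho)=-\dive(\bar\rho w)$ and
$\delta\rho(0)=0$. For $\phi\in C_c^\infty$, test this equation on $[0,t]$ with
$(s,x)\mapsto\phi(X(t,s,x))$, which is transported by $u$. By \eqref{Lip},
\begin{equation}\label{dual}
\Bigl|\int\delta\rho(t)\,\phi\Bigr|\lesssim t\,W(t)\|\na\phi\|_{L^{4/3}},
\qquad W(t)=\frac1t\int_0^t\|w\|_{L^4}\,ds.
\end{equation}
By density this holds for $\phi\in L^1\cap W^{1,4/3}$. Taking
$\phi=\dot u\cdot w$ gives
\[
\Bigl|\int\delta\rho\,\dot u\cdot w\Bigr|
\lesssim W\bigl(\|t\na\dot u\|_{L^2}\|w\|_{L^4}+\|t\dot u\|_{L^4}\|\na w\|_{L^2}\bigr).
\]
Suppose that $w=0$ on $]0,T_0[$ for some $T_0\ge0$. Let $I=[T_0,T]$ and
$D=\|w\|_{L^\infty_T(L^2)}+\|\na w\|_{L^2_T(L^2)}$. The inequalities of Hardy and
Ladyzhenskaya give $\|W\|_{L^4(0,T)}\lesssim\|w\|_{L^4_T(L^4)}\lesssim D$. So
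\eqref{relative} implies
\[
D^2\lesssim\bigl(\|\na u\|_{L^2(I;L^2)}+\|t\na\dot u\|_{L^2(I;L^2)}
+\|t\dot u\|_{L^4(I;L^4)}\bigr)D^2.
\]
By \eqref{weighted}, the three norms are finite for $I=\R_+$; for the last one,
interpolate between $t\dot u\in L^\infty(L^2)$ and $t\na\dot u\in L^2(L^2)$. They
are therefore small when $T-T_0$ is small, and then $D=0$. It follows that $w=0$
for all times. Then $\delta\rho=0$ by \eqref{dual}, and the pressure gradients
agree as well.

\step{4}{Uniqueness in the class \eqref{class}.}
Let $(\bar\rho,\bar u,\na\bar\Pi)$ satisfy \eqref{class} locally in time, with
$M_1\le\bar\rho\le M_2$. It suffices to show that it is a finite energy solution.
Since $u_0\in L^2$ and $\pa_t\bar u\in\wL^1_T(L^2)$, we have
$\bar u\in\wL^\infty_T(L^2)$. Interpolation with $\wL^1_T(\dot H^2)$ gives
$\na\bar u\in L^2_T(L^2)$. Also $\bar u\in L^1_T(W^{1,\infty})$, so $\bar u$ has
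a bi-Lipschitz measure-preserving flow $\bar X_t$, and
$\bar\rho\circ\bar X_t=\rho_0$.

Put $v=\bar u\circ\bar X_t\in\cC([0,T];L^2)\cap L^2_T(H^1)$. Testing the momentum
equation with $\phi=\psi\circ\bar X_t^{-1}$ gives
\[
\langle\pa_t(\rho_0v),\psi\rangle=-\int(\na\bar u:\na\phi+\na\bar\Pi\cdot\phi)\,dx.
\]
Thus $\pa_t(\rho_0v)\in L^2_T(H^{-1})+L^1_T(L^2)$. As $\rho_0$ does not depend on
time, mollification in time justifies the choice $\psi=v$. It gives
$\frac12\frac d{dt}\int\rho_0|v|^2=-\|\na\bar u\|_{L^2}^2$, which is
\eqref{energy}. The proof of Theorem \ref{main} is complete.\qed

\begin{rmk}\label{rmk-counter}
If $a_0$ is uniformly continuous, for instance if $a_0\in\dB^1_{2,1}$, then
$a=a_0\circ Y_t$ is continuous in the norm of $L^\infty$. In general the two
weak-$*$ statements of Theorem \ref{main} cannot be improved, as the following
examples with $\lambda=2$ show.

Take a divergence free $u_0\in C_c^\infty$ equal to $e_1$ for $|x|\le2$. Without
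the time weight, \eqref{H1} and \eqref{y} give $\pa_tu,\Delta u\in L^2(L^2)$.
Hence $\|u(t)-u_0\|_{L^2}\lesssim\sqrt t$ and
\[
\int_0^t\|u-u_0\|_{L^\infty}d\tau\lesssim t\,\|\Delta(u-u_0)\|_{L^2_t(L^2)}^{1/2}=o(t).
\]
So $Y_t(x)=x-te_1+o(t)$ as $t\to0$, uniformly for $|x|\le1$. Let
$\chi\in C_c^\infty(\{|x|<\frac12\})$ satisfy $0\le\chi\le1$, with $\chi=1$ for
$|x|\le\frac14$.

(i) Let $a_0=\frac12\chi\sin\log\log\frac1{|x|}\in H^1\cap L^\infty$. For small
$t>0$ we have $Y_t(0)\ne0$, so $a(t)$ is continuous at the origin, near which
$a_0$ oscillates between $\pm\frac12$. Thus $\|a(t)-a_0\|_{L^\infty}\ge\frac12$.

(ii) Let $p>2$, $q=\frac p{p-1}$ and
$a_0=\chi|x_1|^{1/q}\in\dB^{2/q}_{q,\infty}\cap\dB^1_{2,1}$. Fix a small $t>0$.
Near the segment $\{x_1=0,\ |x_2|\le\frac18\}$ we have $a(t)=f\circ Y_t$ for some
$f\in C_c^\infty$, and $f\circ Y_t\in\dB^{1+2/m}_{q,\infty}$ by \eqref{comp}.
Consider second differences with step $he_1$, in $L^q$ of the strip
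$\{|x_1|<h,\ |x_2|<\frac18\}$. As $h\to0^+$, the norm of that of $a(t)$ is
$o(h^{2/q})$, while the norm of that of $a_0$ equals $ch^{2/q}$ with $c>0$. The
$\dB^{2/q}_{q,\infty}$ norm controls $h^{-2/q}$ times such differences. Hence
$\|a(t)-a_0\|_{\dB^{2/q}_{q,\infty}}$ is bounded below independently of small
$t>0$.
\end{rmk}

\end{document}
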